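\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\newtheorem*{corE}{Corollary E}
\newtheorem*{quesF}{Question F}
\newtheorem*{thmG}{Theorem G}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\euR}{\mathscr{R}}
\newcommand{\euT}{\mathscr{T}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caZ}{\mathcal{Z}}
\newcommand{\Fl}[1]{(\mathrm{F}_{#1})}

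\begin{document}
\begin{abstract}
We construct a two-generated, residually finite, inaccessible group
each of whose Cayley graphs can be drawn in the plane with a bounded
number of crossings per edge (cf.~Thm.~B). None of these graphs is
quasi-isometric to a planar graph. This disproves the $k$-planar
conjecture of Georgakopoulos and Papasoglu, and answers a question of
Mackay, MacManus and Spriano. The group arises from an infinite sequence
of foldings along amalgams of Euler--Poincar\'e characteristic zero. Its
inaccessibility is detected by the von Neumann rank of its augmentation
module, which is a transcendental number (cf.~Thm.~G).
\end{abstract}
\title[Inaccessible almost planar groups]{Inaccessible almost planar groups\\
and the $k$-planar conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{s:intro}
Planarity is a strong restriction on a graph with many symmetries.
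C.~Droms~\cite{droms} proved that a finitely generated group with a planar
Cayley graph is accessible, and L.~Esperet, U.~Giocanti and
C.~Legrand-Duchesne~\cite{egl} reached the same conclusion for locally
finite quasi-transitive graphs excluding a minor. J.~P.~MacManus showed that
it is enough to assume planarity on the large scale
(cf.~\cite[Theorem~A and Corollary~D]{mac23}).

\begin{thmA}[J.~P.~MacManus, 2023]
A connected, locally finite, quasi-transitive graph which is
quasi-isometric to a planar graph is accessible. A finitely generated group
which is quasi-isometric to a planar graph has a subgroup of finite index
with a planar Cayley graph.
\end{thmA}

Here a finitely generated group is \emph{accessible} if it is the
fundamental group of a finite graph of groups with finite edge-groups and
with finitely generated vertex-groups that are finite or one-ended. A graph
is \emph{accessible} if, for some $k$, any two of its ends can be separated
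by $k$ edges. The two notions agree for Cayley graphs (cf.~\cite{tw}), and
the second is a quasi-isometry invariant of connected graphs of bounded
degree.

This paper is concerned with another weakening of planarity. A graph is
\emph{$k$-planar} if it can be drawn in the plane so that each edge crosses
at most $k$ others. Following I.~Benjamini and O.~Schramm~\cite{bs}, a graph
of bounded degree is \emph{almost planar} if it is $k$-planar for some $k$.
The \emph{$k$-planar conjecture}, which originates in a problem of
A.~Georgakopoulos and P.~Papasoglu \cite[Problem~9.4]{gp}, predicts that
every connected, locally finite, quasi-transitive, almost planar graph is
quasi-isometric to a planar graph. In Section~\ref{s:plan} we complete the
proof of the following result, which shows that this is not the case.

\begin{thmB}[\protect{cf.~Corollary~\ref{cor:inacc}, Proposition~\ref{prop:rf} and Theorem~\ref{thm:main}}]
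There is a residually finite group $G$, generated by an element of order $2$
and an element of order $4$, which acts vertex-transitively and with finite
stabilisers on a connected $4$-regular graph $X$, and for which the
following hold.
\begin{itemize}
\item[(i)] The vertices of $X$ can be partitioned into sets of at most three
elements so that identifying each set to a point gives a planar graph.
In particular, $X$ and all Cayley graphs of $G$ are almost planar.
\item[(ii)] The group $G$ is inaccessible. In particular, neither $X$ nor
any Cayley graph of $G$ is quasi-isometric to a planar graph.
\end{itemize}
\end{thmB}

The closest earlier result points in the opposite direction.

\begin{thmC}[\protect{J.~M.~Mackay, J.~P.~MacManus and D.~Spriano, cf.~\cite{mms}}]
The $k$-planar conjecture holds for coarsely simply connected graphs. In
particular, a finitely presented group with an almost planar Cayley graph
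has a subgroup of finite index with a planar Cayley graph.
\end{thmC}

In \cite[Question~1.4]{mms} it is asked whether a connected, locally finite,
quasi-transitive graph can be both inaccessible and almost planar. In
October 2026 MacManus~\cite{mac26} recorded the conjecture as open, and
proved it to be equivalent to the corresponding statement for graphs with a
regular map to a bounded-degree graph excluding a countable clique minor.
Theorem~B settles all of these problems.

\begin{corD}
The $k$-planar conjecture and its reformulation in \cite{mac26} are false,
already for Cayley graphs, and \cite[Question~1.4]{mms} has an affirmative
answer. In the second statement of Theorem~C, finite presentation cannot be
replaced by finite generation.
\end{corD}

Only countably many finitely generated groups are quasi-isometric to planar
graphs. The class of almost planar groups is much larger.

\begin{corE}[\protect{cf.~Corollary~\ref{cor:qi}}]
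There are $2^{\aleph_0}$ pairwise non-quasi-isometric two-generated groups
whose Cayley graphs are almost planar.
\end{corE}

The group of Theorem~B has infinitely many ends, and our method says nothing
about the following special case of the conjecture.

\begin{quesF}
Is every one-ended, locally finite, quasi-transitive, almost planar graph
quasi-isometric to a planar graph?
\end{quesF}

Our rank computation draws on the proof of accessibility given by I.~Castellano,
B.~Marchionna and T.~Weigel \cite{cmw} for certain totally disconnected
locally compact groups, which develops an argument of
P.~A.~Linnell~\cite{lin}. There the rank of an augmentation module, measured
by a von Neumann trace, serves as a budget. Each edge of a splitting uses up
an amount comparable to the inverse of the size of its edge-group, so a
process of splitting must stop if these sizes are bounded. The amalgams
$A\ast_UB$ with $|A:U|=|B:U|=2$ appear in \cite[Theorem~H]{cmw} as the
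borderline case, in which the Euler--Poincar\'e characteristic vanishes.

We apply similar book-keeping to a process that does not stop. At the
$j^{th}$ step one amalgam of characteristic zero is replaced by a finite
quotient. Geometrically, a family of lines is closed up to cycles of length
$4M_j$, where $M_j$ may be as large as we please. The edge-groups double in
order at each step, and the resulting splittings use up the whole budget.

\begin{thmG}[\protect{cf.~Theorem~\ref{thm:beta} and Corollary~\ref{cor:inacc}}]
Let $G$ be the group associated in Section~\ref{s:fold} to an admissible
sequence $(M_j)_{j\geq0}$. Its first $\ell^2$-Betti number is
$$\beta_1^{(2)}(G)=\frac14-\sum_{j\geq 0}\frac{1}{2^{j+3}M_j}.$$
This number is transcendental, whereas it would be rational if $G$ were
accessible.
\end{thmG}

Obtaining inaccessible groups from infinite sequences of foldings is an idea
of M.~J.~Dunwoody \cite{dun93,dun98}, and our groups are of his type.
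Residually finite inaccessible groups were constructed earlier by
G.~Wilkes~\cite{wilkes}. The new ingredient is the drawing. It rests on the
fact that each step closes up lines, rather than branching trees. A tangle of
boundedly many long cycles can be undone with bounded overlap, at the price
of a much larger tangle among the cycles of the next step. Since those are
much longer still, the operation can be repeated.

\subsection*{Organisation}
Section~\ref{s:summ} collects what we need about almost planar graphs and
introduces layouts. Section~\ref{s:rank} deals with the rank of the
augmentation module, and gives a criterion for inaccessibility
(cf.~Proposition~\ref{prop:crit}). The groups are constructed in
Section~\ref{s:fold}, where Theorem~G is proved. Section~\ref{s:plan} is
combinatorial. Its key result is Proposition~\ref{prop:step}, which
transfers layouts from one step of the construction to the preceding one.
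The section ends with the proofs of Theorem~B and Corollary~E.

\subsection*{Conventions}
Graphs may have loops and multiple edges, which count as cycles of length
$1$ and $2$. A tree has infinite girth. A set of vertices is
\emph{connected} if it induces a connected subgraph. Cayley graphs are taken
with respect to finite generating sets. For Bass--Serre theory we refer
to~\cite{serre}.

\section{Almost planar graphs: a summary}\label{s:summ}
A map between the vertex sets of two connected graphs of bounded degree is
\emph{regular} if it is Lipschitz and its fibres have bounded cardinality.
Quasi-isometries between such graphs are regular, and so are compositions of
regular maps.

\begin{fact}[\protect{\cite[Theorem~1.8]{bs}}]\label{fact:bs}
A connected graph of bounded degree is almost planar if, and only if, it has
a regular map to a connected planar graph of bounded degree.
\end{fact}

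A \emph{planar partition} of a graph is a partition of its vertices into
classes of at most three elements such that identifying each class to a
point gives a planar graph.

\begin{lem}\label{lem:compact}
Let $X$ be a connected graph of bounded degree. If every finite subgraph of
$X$ has a planar partition, then so does $X$, and every connected graph of
bounded degree that is quasi-isometric to $X$ is almost planar.
\end{lem}
\begin{proof}
Exhaust $X$ by finite induced subgraphs $X_i$, and let $\sim_i$ be the
equivalence relation of a planar partition of $X_i$. After passing to a
subsequence, the truth value of $u\sim_i v$ is eventually constant for all
vertices $u,v$. The limit $\sim$ is an equivalence relation whose classes
have at most three elements. Every finite subgraph of $X/{\sim}$ embeds in
some $X_i/{\sim_i}$, so it is planar. A countable graph whose finite
subgraphs are planar is itself planar (cf.~\cite{ds}). Finally, $X/{\sim}$
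has bounded degree and the quotient map is regular, so
Fact~\ref{fact:bs} applies.
\end{proof}

We shall need planar partitions with prescribed boundary behaviour. For a
set $\Omega$ of vertices of a graph $Y$, let $\partial\Omega$ be the set of
edges with exactly one end in $\Omega$. We call these the \emph{loose edges}
of $\Omega$.

\begin{defn}\label{def:layout}
Suppose that $\partial\Omega$ is finite and carries a cyclic order. A
\emph{layout} of a finite set $F\subseteq\Omega$ consists of a partition of
$F$ into \emph{clusters} of at most three vertices, and of a polygonal
drawing without crossings in a closed disc, in which
\begin{itemize}
\item[(L1)] each cluster is an interior point of the disc;
\item[(L2)] each edge of $Y$ with both ends in $F$ is an arc, or a loop,
joining the clusters of its ends;
\item[(L3)] each loose edge of $\Omega$ with an end in $F$ is an arc from
the cluster of that end to the boundary circle, and these arcs reach the
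circle at distinct points, in the given cyclic order.
\end{itemize}
The set $\Omega$ is \emph{flexible} if, for every cyclic order on
$\partial\Omega$, every finite subset of $\Omega$ has a layout.
\end{defn}

By erasing vertices and edges, a layout of $F$ gives a layout of each subset
of $F$.

\begin{defn}
Let $W\geq1$. A connected, locally finite graph $Y$ has \emph{property
$\Fl{W}$} if the following holds. Let $\tilde Y$ be a disjoint union of
finitely many copies of $Y$, and let $U\subseteq V(\tilde Y)$ be a set of at
most $W$ vertices that meets each copy in a non-empty connected set. Then
$V(\tilde Y)\setminus U$ is flexible.
\end{defn}

\begin{lem}\label{lem:basic}
\begin{itemize}
\item[(a)] A locally finite tree has property $\Fl{W}$ for every $W$.
\item[(b)] If $Y$ has property $\Fl{W}$ for some $W$, then every finite
subgraph of $Y$ has a planar partition.
\end{itemize}
\end{lem}
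\begin{proof}
In (a), each component of $\tilde Y-U$ is a tree with exactly one loose
edge, and can be drawn in a sector of its own. For (b), take $U=\{u\}$, lay
out the given vertices other than $u$, and place $u$ outside the disc.
\end{proof}

\section{The rank of the augmentation module}\label{s:rank}
Fix a finitely generated infinite group $G$. If $V\subseteq\ell^2(G)^d$ is a
closed subspace invariant under right translations, $\dim V$ denotes the von
Neumann trace of the orthogonal projection onto $V$. For a bounded
equivariant map $f$ defined on $V$, one has
$\dim V=\dim\ker f+\dim\overline{f(V)}$ (cf.~\cite[Theorem~1.12]{lueck}).

For a finitely generated subgroup $H\leq G$, let $Z^1(H)$ be the space of
maps $c\colon H\to\ell^2(G)$ with $c(gh)=c(g)+g\,c(h)$. Evaluation on a
finite generating set identifies $Z^1(H)$ with a subspace as above, and we
put
$$\rk(H):=\dim Z^1(H).$$
This does not depend on the generating set, and conjugate subgroups have the
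same rank. As $Z^1(H)$ is the space of $H$-maps from the augmentation ideal
of $H$ to $\ell^2(G)$, the number $\rk(H)$ plays the part of the rank of the
augmentation module in \cite{cmw}. The material up to Lemma~\ref{lem:add} is
standard (cf.~\cite{lueck,pt}).

\begin{fact}\label{fact:rk}
\begin{itemize}
\item[(a)] If $H$ is finite, every element of $Z^1(H)$ is \emph{inner},
i.e., of the form $h\mapsto v-hv$, and $\rk(H)=1-1/|H|$.
\item[(b)] If $H$ is infinite, then $\rk(H)\geq1$.
\item[(c)] One has $\rk(G)=1+\beta_1^{(2)}(G)$.
\end{itemize}
\end{fact}

\begin{lem}\label{lem:add}
Let $H$ be a finitely generated subgroup of $G$.
\begin{itemize}
\item[(a)] If $H$ is generated by finitely generated subgroups $A$ and $B$,
and $U\leq A\cap B$ is finite, then $\rk(H)\leq\rk(A)+\rk(B)-\rk(U)$.
\item[(b)] If $H$ is the fundamental group of a finite graph of finitely
generated groups $H_v$ with finite edge-groups $H_e$, then
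$$1-\rk(H)=\sum_v\bigl(1-\rk(H_v)\bigr)-\sum_e\frac1{|H_e|},$$
where $e$ runs over the unoriented edges. Moreover, each restriction map
$Z^1(H)\to Z^1(H_v)$ is onto.
\end{itemize}
\end{lem}
\begin{proof}
By Fact~\ref{fact:rk}(a), both $Z^1(A)$ and $Z^1(B)$ restrict onto $Z^1(U)$.
Hence the kernel of the difference map $Z^1(A)\oplus Z^1(B)\to Z^1(U)$ has
dimension $\rk(A)+\rk(B)-\rk(U)$, and it projects onto both summands. The
space $Z^1(H)$ embeds in this kernel, which proves (a). If $H=A\ast_UB$, the
embedding is an isomorphism.

Now let $H=\langle A,s\mid sus^{-1}=\varphi(u),\ u\in U\rangle$ with $U$
finite. An element of $Z^1(H)$ is a pair
$(c,v)\in Z^1(A)\oplus\ell^2(G)$ with
$$c(\varphi(u))-s\,c(u)=v-\varphi(u)v\qquad\text{for all }u\in U.$$
Both sides define elements of $Z^1(\varphi(U))$, and every element of this
space occurs on the right. Thus $\rk(H)=\rk(A)+1-\rk(U)$, and every $c$
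extends to $H$. Part (b) follows by induction on the number of edges.
\end{proof}

\begin{prop}\label{prop:crit}
Let $G_0,G_1,\dots$ be finitely generated subgroups of $G$ with
$\rk(G_n)\to1$. Suppose that every finitely generated one-ended subgroup of
$G$ is conjugate to a subgroup of $G_n$, for every $n$. If $G$ is
accessible, then $\beta_1^{(2)}(G)$ is rational.
\end{prop}
\begin{proof}
Write $G$ as the fundamental group of a finite graph of groups as in the
definition of accessibility, and let $H$ be a one-ended vertex-group. The
restriction $Z^1(G)\to Z^1(H)$ is onto by Lemma~\ref{lem:add}(b), and it
factors through $Z^1(gG_ng^{-1})$ for some $g=g(n)$. Hence
$1\leq\rk(H)\leq\rk(G_n)$ for all $n$, and $\rk(H)=1$. The other
vertex-groups are finite. So all the terms on the right-hand side of the
formula in Lemma~\ref{lem:add}(b) are rational.
\end{proof}

\section{Folding along amalgams of characteristic zero}\label{s:fold}
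\subsection{The finite groups}
A finite or infinite sequence $(M_j)$ of integers is called
\emph{admissible} if
\begin{equation}\label{eq:adm}
(2^{j+1})!\ \text{ divides }M_j,\qquad M_0\geq 32^{6},\qquad
M_{j+1}\geq 32^{M_j^2}.
\end{equation}
Fix such a sequence. We construct finite groups $C_j$ and $P_j$ with
$|C_j|=2^j$, together with inclusions of index two
\begin{equation}\label{eq:frame}
C_j<P_j\qquad\text{and}\qquad C_j<C_{j+1}<P_{j+1}.
\end{equation}
Let $C_0=1$, let $P_0=\langle a\rangle$ and $P_1=\langle b\rangle$ be cyclic
of orders $2$ and $4$, and let $C_1=\langle b^2\rangle$. Given
\eqref{eq:frame} for some $j$, choose $x_j\in P_j\setminus C_j$ and
$y_j\in C_{j+1}\setminus C_j$, and put
$$E_j:=P_j\ast_{C_j}C_{j+1},\qquad t_j:=x_jy_j\in E_j.$$
The group $E_j$ has Euler--Poincar\'e characteristic zero. The subgroup
$C_j$ is normal in it, and $E_j/C_j$ is infinite dihedral with translation
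subgroup generated by the image of $t_j$.

\begin{lem}
The infinite cyclic subgroup $\langle t_j^{4M_j}\rangle$ is normal in $E_j$.
\end{lem}
\begin{proof}
Let $m=|C_j|$. The element $s=t_j^{m!}$ centralises $C_j$, and
$y_jsy_j^{-1}=s^{-1}z$ for some $z\in C_j$. Therefore
$y_js^my_j^{-1}=s^{-m}$. So each power of $s^m$ generates a subgroup
normalised by $C_j$, $t_j$ and $y_j$, which together generate $E_j$. It
remains to note that $m\cdot m!$ divides $(2m)!$, and hence $M_j$.
\end{proof}

Put $R_j:=E_j/\langle t_j^{4M_j}\rangle$. The groups $P_j$ and $C_{j+1}$
embed in $R_j$, where they intersect in $C_j$, and $R_j/C_j$ is dihedral of
order $8M_j$. Define subgroups of $R_j$ by
$$C_{j+2}:=\langle C_{j+1},t_j^{2M_j}\rangle,\qquad
P_{j+2}:=\langle C_{j+1},t_j^{M_j}\rangle.$$
Their images in $R_j/C_j$ have orders $4$ and $8$. This gives
\eqref{eq:frame} for $j+1$, and completes the construction. Note that
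\begin{equation}\label{eq:orders}
|P_j|=2^{j+1}\qquad\text{and}\qquad |R_j|=2^{j+3}M_j.
\end{equation}

\subsection{The limit group}
For $0\leq j\leq n$ define, by downward induction on $j$,
\begin{equation}\label{eq:Gamma}
\Gamma_{n,n}:=P_n\ast_{C_n}P_{n+1},\qquad
\Gamma_{j,n}:=R_j\ast_{P_{j+2}}\Gamma_{j+1,n}\quad(j<n).
\end{equation}
Part (a) of the next lemma shows that this makes sense. These groups depend
only on $M_0,\dots,M_{n-1}$ and the corresponding choices.

\begin{lem}\label{lem:Gamma}
\begin{itemize}
\item[(a)] The group $\Gamma_{j,n}$ contains $P_j$ and $P_{j+1}$, is
generated by them, and $P_j\cap P_{j+1}=C_j$. If $j<n$, then also
$R_j\cap P_{j+1}=C_{j+1}$.
\item[(b)] The group $\Gamma_{j,n}$ is virtually free.
\item[(c)] The element $t_n\in\Gamma_{n,n}\leq\Gamma_{j,n}$ has infinite
order, and $\Gamma_{j,n+1}$ is the quotient of $\Gamma_{j,n}$ by the normal
closure of $t_n^{4M_n}$. The quotient map is the identity on $P_j$ and
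$P_{j+1}$, and on $R_j$ if $j<n$.
\end{itemize}
\end{lem}
\begin{proof}
Parts (a) and (b) are clear for $j=n$. Let $j<n$. As
$R_j\cap\Gamma_{j+1,n}=P_{j+2}$, induction gives
$R_j\cap P_{j+1}=P_{j+2}\cap P_{j+1}=C_{j+1}$, and so
$P_j\cap P_{j+1}=P_j\cap C_{j+1}=C_j$. The subgroup
$\langle P_j,P_{j+1}\rangle$ contains $R_j=\langle P_j,C_{j+1}\rangle$,
hence $P_{j+2}$, and hence $\Gamma_{j+1,n}$. This proves (a). An amalgam of
finitely generated virtually free groups over a finite group is virtually
free, which proves (b). Finally,
$$\Gamma_{n,n}=E_n\ast_{C_{n+1}}P_{n+1},\qquad
\Gamma_{n,n+1}=R_n\ast_{P_{n+2}}(P_{n+2}\ast_{C_{n+1}}P_{n+1})
=R_n\ast_{C_{n+1}}P_{n+1}.$$
This gives (c) for $j=n$, and the general case follows from
\eqref{eq:Gamma}.
\end{proof}

For an infinite admissible sequence, let $G_j$ be the direct limit of the
groups $\Gamma_{j,n}$ as $n\to\infty$, and put $G:=G_0$. The groups $P_j$
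and $P_{j+1}$ embed in $G_j$ and generate it. In particular
$G=\langle a,b\rangle$. Passing to the limit in \eqref{eq:Gamma} yields
\begin{equation}\label{eq:split}
G_j=R_j\ast_{P_{j+2}}G_{j+1}\qquad\text{for every }j\geq0.
\end{equation}
Thus $G=G_0>G_1>G_2>\cdots$, and all these groups are infinite.

\begin{thm}\label{thm:beta}
One has $\rk(G_n)\to1$, and
$$\beta_1^{(2)}(G)=\frac14-\sum_{j\geq0}\frac1{2^{j+3}M_j}.$$
This number is transcendental.
\end{thm}
\begin{proof}
By Fact~\ref{fact:rk} and Lemma~\ref{lem:add}(a),
$$1\leq\rk(G_n)\leq 1+\frac1{|C_n|}-\frac1{|P_n|}-\frac1{|P_{n+1}|}
=1+\frac1{2^{n+2}}.$$
Lemma~\ref{lem:add}(b), applied to \eqref{eq:split}, and \eqref{eq:orders}
give
$$\rk(G_j)-\rk(G_{j+1})=\frac1{|P_{j+2}|}-\frac1{|R_j|}
=\frac1{2^{j+3}}-\frac1{2^{j+3}M_j}.$$
Summing over $j$ proves the formula. The partial sum of the series up to
$j=n$ is a fraction with denominator $2^{n+3}M_0\cdots M_n\leq M_n^3$. The
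remainder is positive and smaller than $1/M_{n+1}\leq32^{-M_n^2}$. Hence the
sum is a Liouville number.
\end{proof}

\begin{cor}\label{cor:inacc}
The group $G$ is inaccessible.
\end{cor}
\begin{proof}
A finitely generated one-ended group fixes a vertex whenever it acts on a
tree without inversions and with finite edge stabilisers. Since $R_j$ is
finite, \eqref{eq:split} shows that every such subgroup of $G_j$ is
conjugate into $G_{j+1}$. The claim follows from
Proposition~\ref{prop:crit} and Theorem~\ref{thm:beta}.
\end{proof}

\begin{rem}
As for the group in \cite{dun93}, inaccessibility can also be checked by
hand. In the splitting of $G$ obtained from \eqref{eq:split} for $j\leq n$,
the vertex-group $R_n$ properly contains the adjacent edge-groups. So it
fixes only one vertex of the Bass--Serre tree, and lies in no one-ended
subgroup. In an accessible group, finite subgroups with this property have
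bounded order.
\end{rem}

\begin{prop}\label{prop:rf}
The admissible sequence can be chosen so that $G$ is residually finite.
\end{prop}
\begin{proof}
Enumerate the elements $g_0,g_1,\dots$ of $\Gamma_{0,0}$. Suppose that
$M_0,\dots,M_{n-1}$ have been chosen. The virtually free group
$\Gamma_{0,n}$ has a finite quotient $K_n$ in which $g_n$ is non-trivial,
provided that it is non-trivial in $\Gamma_{0,n}$. Choose $M_n$ subject to
\eqref{eq:adm} and divisible by $|K_0|\cdots|K_n|$. By
Lemma~\ref{lem:Gamma}(c), each map $\Gamma_{0,n}\to K_n$ factors through
$G$.
\end{proof}

\section{Almost planarity}\label{s:plan}
\subsection{Expansions}
Let $Y_{j,n}$ be the graph with vertex set $\Gamma_{j,n}/P_{j+1}$ and edge
set $\Gamma_{j,n}/P_j$, in which the edge $gP_j$ joins $gP_{j+1}$ to
$gx_jP_{j+1}$. By Lemma~\ref{lem:Gamma}(a) it is connected and $4$-regular,
and $Y_{n,n}$ is a tree. The following definition describes how $Y_{j,n}$ is
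built from $Y_{j+1,n}$.

\begin{defn}\label{def:exp}
Let $Y$ and $Y'$ be connected $4$-regular graphs, and let $M\geq2$. We say
that $Y$ is an \emph{$M$-expansion} of $Y'$ if it has the following
structure.
\begin{itemize}
\item[(E1)] The edges of $Y$ are partitioned into cycles of length $4M$,
called \emph{rings}. Each vertex lies on exactly two rings. The \emph{ring
graph} $\euR$ has the rings as its vertices and the vertices of $Y$ as its
edges.
\item[(E2)] The edges of $\euR$ are partitioned into subgraphs isomorphic to
$Y'$, called \emph{sheets}. The bipartite graph $\euT$, in which each sheet
is joined to the rings that are its vertices, is a tree.
\item[(E3)] If a ring $Z$ is a vertex of a sheet $B$, then the four edges of
$B$ at $Z$ are four equally spaced vertices of $Z$.
\end{itemize}
\end{defn}

Thus every vertex of $Y$ is an edge of exactly one sheet, and every ring is
a vertex of exactly $M$ sheets. As $\euT$ is a tree, a path in $\euR$
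between two vertices of a sheet stays in that sheet, and $\euR$ has the same
girth as $Y'$.

\begin{lem}\label{lem:exp}
For $j<n$, the graph $Y_{j,n}$ is an $M_j$-expansion of $Y_{j+1,n}$, and its
girth is at least $4M_j$.
\end{lem}
\begin{proof}
Write $\Gamma=\Gamma_{j,n}$ and $\Gamma'=\Gamma_{j+1,n}$. The rings
correspond to the cosets $gR_j$, the ring $gR_j$ having the edges $grP_j$
with $r\in R_j$. As $R_j\cap P_{j+1}=C_{j+1}$, this is a cycle with the
$4M_j$ distinct vertices $gt_j^iP_{j+1}$, in this cyclic order. The rings
through the vertex $gP_{j+1}$ are $gR_j$ and $gx_{j+1}R_j$, and they are
distinct. This proves (E1).

The sheets correspond to the cosets $g\Gamma'$, the sheet $g\Gamma'$ having
the vertices $ghR_j$ and the edges $ghP_{j+1}$ with $h\in\Gamma'$. As
$R_j\cap\Gamma'=P_{j+2}$, it is isomorphic to $Y_{j+1,n}$. The graph $\euT$
is the Bass--Serre tree of $\Gamma=R_j\ast_{P_{j+2}}\Gamma'$, which proves
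(E2). The edges of the sheet $g\Gamma'$ at the ring $gR_j$ are the cosets
$gpP_{j+1}$ with $p\in P_{j+2}$, i.e., the cosets $gt_j^{iM_j}P_{j+1}$ with
$0\leq i\leq3$. This proves (E3).

Consider a cycle in $Y_{j,n}$ that is not a ring. The vertices at which it
passes from one ring to another are distinct edges of $\euR$, and they form
a closed trail. So its length is at least the girth of $Y_{j+1,n}$. Since
$(M_j)$ is increasing, the last claim follows by downward induction.
\end{proof}

\subsection{Untangling long segments}
Let $\tilde Y$ be a disjoint union of copies of an $M$-expansion. A
\emph{segment} is a path on a ring that omits at least one vertex of the
ring. Its \emph{end edges} are the two edges of the ring with exactly one
end on the segment. For a vertex $y$ of a segment, let $A(y)$ be the segment
obtained by deleting $y$ from the other ring through $y$. The end edges of
$A(y)$ are the two remaining edges at $y$.

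A \emph{seed} is a family of $w\geq1$ segments $A_1,\dots,A_w$, which are
said to have \emph{generation} $0$. If $y$ lies on a segment of generation
$r$, then $A(y)$ has generation $r+1$, and the segment containing $y$ is its
\emph{parent}. The seed is \emph{free} if the segments of generation at most
$w+1$ arising in this way are pairwise disjoint, and none of them contains
the outer end of an end edge of some $A_i$. Put
$$L(w):=2w\cdot4^w.$$

\begin{lem}\label{lem:sweep}
Let $A_1,\dots,A_w$ be a free seed whose segments have at least $L(w)$
vertices each, and suppose that $4M>L(w)$. Fix a linear order on the $2w$
end edges of the seed. Then there is a family $\caA$ of at most $L(w)$
segments of generation at most $w$, containing the seed and closed under
taking parents, whose union $\Sigma$ has a layout in a rectangle with the
following properties.
\begin{itemize}
\item[(a)] The end edges of the seed reach the bottom side, in the given
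order.
\item[(b)] For each $y\in\Sigma$ with $A(y)\notin\caA$, the two end edges of
$A(y)$ reach the top side, next to each other.
\end{itemize}
\end{lem}
\begin{proof}
We draw from the bottom upwards, in $w$ rounds followed by a final stage.
Between two rounds, a horizontal line meets the drawing in a list of
\emph{bundles}, ordered from left to right. Each bundle belongs to a segment
of which an initial and a final part, possibly empty, have been drawn.
\begin{itemize}
\item A \emph{single} bundle is one edge, leading to one end of the undrawn
middle part of its segment.
\item A \emph{double} bundle is a pair of edges that start at the same
cluster and lead to the two ends of the undrawn middle part.
\end{itemize}
At the start, the list consists of the $2w$ end edges in the given order, as
single bundles. Before round $i$, there will be two single bundles for each
of $A_i,\dots,A_w$, and no other single bundles.

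In round $i$ we draw a horizontal row of clusters, one on each bundle. First
put in each cluster the vertex, or the two vertices, to which the bundle
leads. Let $p<q$ be the positions of the two bundles of $A_i$. Starting from
the vertex just drawn at position $p$, take the next $q-p$ vertices of
$A_i$. Add them to the clusters at the positions $p+1,\dots,q$, one to each,
and draw the $q-p$ edges of $A_i$ that lead to them horizontally. Every
cluster now has at most three vertices.

The new list is formed as follows. The bundle at position $p$ stops. The two
edges that lead from the cluster at position $q$ to the undrawn part of
$A_i$ form a double bundle. Every other bundle continues upwards from its
cluster, with the next edge or edges of its segment. Finally, for each
vertex $y$ of the row, the two end edges of $A(y)$ form a new double bundle,
which starts at the cluster of $y$. All these bundles can be drawn upwards
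without crossings.

Each cluster gives rise to at most four bundles. So after round $i$ there
are at most $2w\cdot4^i$ bundles, and their segments have generation at most
$i$. In the course of all the rounds, at most $2w+2w\cdot4^{w-1}$ vertices
of any one segment are drawn. Every segment has at least $L(w)$ vertices, so
at least four of them remain undrawn, and the rounds can indeed be carried
out. Since the seed is free, no vertex is drawn twice.

After round $w$ all bundles are double. Let $\caA$ be the family of their
segments. It has at most $L(w)$ members, it contains the seed, and it is
closed under taking parents. In the final stage each bundle is given a
vertical strip of its own. There its segment is completed by a vertical
chain of clusters, each consisting of the first and the last vertex that are
still undrawn. The top cluster of the chain is either a single vertex, or
two adjacent vertices, whose edge is drawn as a small loop. From each vertex
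$y$ of the chain, the two end edges of $A(y)$ are led to the right and then
up to the top side, those from lower clusters passing further to the right.

The vertices $y\in\Sigma$ with $A(y)\notin\caA$ are exactly those drawn in
the final stage. By freeness, the edges in (a) and (b) are exactly the loose
edges of $\Sigma$.
\end{proof}

\subsection{The inductive step}
\begin{prop}\label{prop:step}
Let $W\geq6$ and $M\geq32^W$, and let $Y$ be an $M$-expansion of $Y'$.
Suppose that $Y'$ has girth at least $M$ and has property $\Fl{M^2}$. Then
$Y$ has property $\Fl{W}$.
\end{prop}
\begin{proof}
Let $Z$ be a ring that is a vertex of a sheet $B$. Denote by $\Omega(Z,B)$
the set of all vertices of $Y$ whose sheet is separated from $B$ by $Z$ in
the tree $\euT$. The loose edges of $\Omega(Z,B)$ are the eight edges of $Z$
that meet the four vertices in (E3). We prove that sets $\Omega$ of the
following two types are flexible.
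\begin{itemize}
\item[(I)] $\Omega=V(\tilde Y)\setminus U$, with $\tilde Y$ and $U$ as in
the definition of $\Fl{W}$.
\item[(II)] $\Omega$ is the union of one, two or three sets
$\Omega(Z_i,B_i)$, lying in distinct copies of $Y$. In this case $\tilde Y$
denotes the union of these copies.
\end{itemize}
From now on $\euR$ and $\euT$ refer to $\tilde Y$. Fix a cyclic order on
$\partial\Omega$ and a finite set $F\subseteq\Omega$. Steps 1 to 3 reduce the
search for a layout of $F$ to finitely many problems of type (II). We shall
use the inequalities
\begin{equation}\label{eq:ineq}
L(2W)=4W\cdot16^W<M\qquad\text{and}\qquad 5W+4<M.
\end{equation}

\smallskip
\emph{Step 1: the seed.}
For type (I), let $\caZ_0$ be the set of rings that meet $U$. View $U$ as a
set of edges of $\euR$. In each copy of $Y$ it forms a connected subgraph
with at most $W$ edges, which is a tree because $\euR$ has girth at least
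$M$. The vertices of these trees are the rings in $\caZ_0$.

For $Z\in\caZ_0$, the set $U\cap Z$ is a path on $Z$. Indeed, suppose that a
path in $U$ joins two vertices of $Z$ and is not contained in $Z$. Then it
has a non-trivial subpath with both ends on $Z$ and with no edge on $Z$. The
ends of this subpath and the vertices at which it changes ring form a closed
trail in $U$, which is impossible.

As the seed we take the segments $Z-U$ with $Z\in\caZ_0$. There are
$w\leq2W$ of them, each with at least $4M-W$ vertices.

For type (II), let $\caZ_0$ consist of the rings $Z_i$. As the seed we take
the components of $Z_i$ that remain after deleting the four edges of $B_i$
at $Z_i$, regarded as vertices of $Y$. These are $w\leq12\leq2W$ segments,
each with $M-1$ vertices.

In both cases the end edges of the seed are exactly the loose edges of
$\Omega$. The vertices on segments of generation $r$ are the last edges of
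the non-backtracking walks of length $r+1$ in $\euR$ that start in $\caZ_0$
with an edge belonging to $\Omega$. The girth of $\euR$ exceeds $W+2(w+2)$
by \eqref{eq:ineq}. So the walks of this kind of length at most $w+2$ are
paths with distinct end points, and together with $U$, in case (I), they
form a forest. In case (II) they contain no edge of $B_i$. Consequently the
seed is free, and the segments of generation at most $w+1$ lie in $\Omega$.
Those of positive generation lie on distinct rings, none of which is in
$\caZ_0$.

By \eqref{eq:ineq} we may apply Lemma~\ref{lem:sweep}, with a linear order
that induces the given cyclic order. This provides a family $\caA$, and a
layout of its union $\Sigma$ in a rectangle, which we call the \emph{lower
rectangle}.

\smallskip
\emph{Step 2: what remains to be drawn.}
Let $\caZ$ be the set of rings that carry a segment of $\caA$. Then
$|\caZ|<M$, and $\Sigma$ is the set of vertices of $\Omega$ lying on these
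rings. In each copy of $Y$, the set $\caZ$ is connected in $\euR$. Let
$\caB$ be the set of sheets that have a vertex in $\caZ$, where in case (II)
the sheets $B_i$ are left out. For $B\in\caB$ put $U'_B:=\caZ\cap V(B)$.
This set is non-empty. It is connected in $B$, because a path in $\euR$
between two vertices of $B$ stays in $B$. As each ring lies in $M$ sheets,
$$\sum_{B\in\caB}|U'_B|\leq M\,|\caZ|\leq M^2.$$
Property $\Fl{M^2}$ of $Y'$ therefore shows that the subset
$$\Omega':=\bigsqcup_{B\in\caB}\bigl(V(B)\setminus U'_B\bigr)$$
of the disjoint union of the sheets in $\caB$ is flexible. Its loose edges
are exactly the vertices $y\in\Sigma$ with $A(y)\notin\caA$. The top side of
the lower rectangle puts them in a linear order.

In each copy of $Y$, the rings in $\caZ$ and all their neighbours span a
subtree of $\euT$. A ring outside $\caZ$ is thus a vertex of at most one
sheet in $\caB$, and $\Omega\setminus\Sigma$ is the disjoint union of
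\begin{itemize}
\item[(a)] the set of those edges of the sheets $B\in\caB$ that have no end
in $U'_B$; and
\item[(b)] the sets $\Omega(Z,B)$, where $B\in\caB$ and
$Z\in V(B)\setminus U'_B$.
\end{itemize}
No edge of $\tilde Y$ joins two different sets in (b). Each edge of
$\tilde Y$ at a vertex in (a) is a loose edge of a set in (b), and so is
each edge that reaches the top side of the lower rectangle.

\smallskip
\emph{Step 3: the upper rectangle.}
Choose a finite set $F'\subseteq\Omega'$ which contains both ends of each
element of $F$ of the form (a), and every ring $Z$ for which the set
$\Omega(Z,B)$ in (b) meets $F$. Take a layout of $F'$ in a rectangle placed
on top of the lower one, in which the loose edges reach the bottom side in
the order found in Step 2. Each arc of this layout represents a vertex $y$
of $\tilde Y$. We modify the layout as follows.
\begin{itemize}
\item If the arc is a loose edge, then $y$ is already drawn in the lower
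rectangle. We replace the arc by two parallel arcs, which prolong the two
edges that leave $y$ through the top side.
\item Otherwise we draw $y$ in the middle of the arc, as a cluster with one
element, and replace each half of the arc by two parallel arcs. If the half
leads to the ring $Z$, these represent the two edges of $Z$ at $y$.
\item Around each cluster of $F'$ we choose a small disc, and erase the
interior of this disc.
\end{itemize}
A cluster of $F'$ consists of at most three rings $Z$. The union of the
corresponding sets $\Omega(Z,B)$, together with its loose edges, is
isomorphic to a set of type (II). The arcs that arrive at the small disc
represent distinct loose edges of this set, in some cyclic order, which we
extend arbitrarily to all its loose edges. Suppose that the part of $F$ in
this set has a layout for this order, for each cluster of $F'$. We insert
these layouts in the small discs, and erase all vertices and edges that
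Definition~\ref{def:layout} does not call for. By Step 2, the result is a
layout of $F$ in the union of the two rectangles.

\smallskip
\emph{Step 4: conclusion.}
For $\Omega$ of type (II), define the \emph{depth} of a non-empty $F$ as the
largest distance in $\euT$ between a ring $Z_i$ and the sheet of a vertex in
$F\cap\Omega(Z_i,B_i)$. For a pair $(Z,B)$ as in (b), the path in $\euT$
from the relevant $Z_i$ to any sheet of $\Omega(Z,B)$ passes through $B$ and
then through $Z$. So each problem that arises in Step 3 is either empty or
of smaller depth. By induction on the depth, all sets of type (II) are
flexible. One more application of Steps 1 to 3 shows that all sets of type
(I) are flexible, which is property $\Fl{W}$.
\end{proof}

\begin{cor}\label{cor:finite}
For every admissible sequence $M_0,\dots,M_{n-1}$, every finite subgraph of
$Y_{0,n}$ has a planar partition.
\end{cor}
\begin{proof}
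Put $W_0=6$ and $W_{j+1}=M_j^2$, so that $M_j\geq32^{W_j}$ by
\eqref{eq:adm}. The tree $Y_{n,n}$ has property $\Fl{W_n}$ by
Lemma~\ref{lem:basic}(a). Let $j<n$, and suppose that $Y_{j+1,n}$ has
property $\Fl{W_{j+1}}$. By Lemma~\ref{lem:exp} it has girth at least $M_j$,
and $Y_{j,n}$ is an $M_j$-expansion of it. Proposition~\ref{prop:step} shows
that $Y_{j,n}$ has property $\Fl{W_j}$. Hence $Y_{0,n}$ has property
$\Fl{6}$, and Lemma~\ref{lem:basic}(b) applies.
\end{proof}

\subsection{Limits}
Consider the space of groups marked by two generators $a,b$. Recall that a
sequence converges to $\Gamma$ in this space if each word in $a,b$ is
eventually trivial or eventually non-trivial, according to whether it is
trivial in $\Gamma$. Let $\mathcal F$ be the set of all the marked groups
$\Gamma_{0,n}$, for all $n\geq0$, all admissible sequences and all choices
of the elements $x_j,y_j$. Its closure $\overline{\mathcal F}$ contains the
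groups $G$ of Section~\ref{s:fold}.

In every $\Gamma\in\overline{\mathcal F}$ the elements $a$ and $b$ have
orders $2$ and $4$, and $a\notin\langle b\rangle$. Let $X(\Gamma)$ be the
graph with vertex set $\Gamma/\langle b\rangle$ and edge set
$\Gamma/\langle a\rangle$, in which $g\langle a\rangle$ joins
$g\langle b\rangle$ to $ga\langle b\rangle$. It is connected and
$4$-regular, and $\Gamma$ acts on it vertex-transitively with stabilisers of
order $4$. Note that $X(\Gamma_{0,n})=Y_{0,n}$.

\begin{thm}\label{thm:main}
For every $\Gamma\in\overline{\mathcal F}$, the graph $X(\Gamma)$ has a
planar partition. The graph $X(\Gamma)$ and all Cayley graphs of $\Gamma$
are almost planar.
\end{thm}
\begin{proof}
The isomorphism type of a ball of given radius in $X(\Gamma)$ is determined
by the triviality or non-triviality of finitely many words in $a,b$. So
every finite subgraph of $X(\Gamma)$ embeds in $X(\Gamma')$ for some
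$\Gamma'\in\mathcal F$, and has a planar partition by
Corollary~\ref{cor:finite}. All Cayley graphs of $\Gamma$ are
quasi-isometric to $X(\Gamma)$, so Lemma~\ref{lem:compact} concludes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Let $G$ be as in Proposition~\ref{prop:rf}, and let $X=X(G)$. Part (i) is
Theorem~\ref{thm:main}. By Corollary~\ref{cor:inacc} the group $G$ is
inaccessible, and hence so are $X$ and all Cayley graphs of $G$. By
Theorem~A, none of them is quasi-isometric to a planar graph.
\end{proof}

For the last result we use a theorem of A.~Minasyan, D.~Osin and
S.~Witzel~\cite{mow}: a non-empty closed set of marked groups without
isolated points, in which the finitely presented groups are dense, contains
$2^{\aleph_0}$ pairwise non-quasi-isometric groups.

\begin{cor}\label{cor:qi}
The set $\overline{\mathcal F}$ contains $2^{\aleph_0}$ pairwise
non-quasi-isometric groups. All of them have almost planar Cayley graphs.
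\end{cor}
\begin{proof}
The groups in $\mathcal F$ are virtually free, and hence finitely presented.
So it suffices to show that no $\Gamma_{0,n}$ is isolated in $\mathcal F$.
For large $i$, the choice $M_n=i!$ extends the given admissible sequence. By
Lemma~\ref{lem:Gamma}(c), the resulting group $\Gamma_{0,n+1}$ is a proper
quotient of $\Gamma_{0,n}$, through which every homomorphism from
$\Gamma_{0,n}$ to a group of order at most $i$ factors. As $\Gamma_{0,n}$ is
residually finite, these quotients converge to $\Gamma_{0,n}$ as
$i\to\infty$. The last assertion is Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bs} I.~Benjamini and O.~Schramm, \emph{Harmonic functions on planar
and almost planar graphs and manifolds, via circle packings}, Invent. Math.
\textbf{126} (1996), 565--587.

\bibitem{cmw} I.~Castellano, B.~Marchionna and T.~Weigel, \emph{Unimodular
totally disconnected locally compact groups of rational discrete
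cohomological dimension one}, arXiv preprint, first version January 2022.

\bibitem{ds} G.~A.~Dirac and S.~Schuster, \emph{A theorem of Kuratowski},
Indag. Math. \textbf{16} (1954), 343--348.

\bibitem{droms} C.~Droms, \emph{Infinite-ended groups with planar Cayley
graphs}, J. Group Theory \textbf{9} (2006), 487--496.

\bibitem{dun93} M.~J.~Dunwoody, \emph{An inaccessible group}, Geometric
group theory, Vol.~1 (Sussex, 1991), London Math. Soc. Lecture Note Ser.,
vol.~181, Cambridge Univ. Press, 1993, pp.~75--78.

\bibitem{dun98} M.~J.~Dunwoody, \emph{Folding sequences}, The Epstein
birthday schrift, Geom. Topol. Monogr., vol.~1, 1998, pp.~139--158.

\bibitem{egl} L.~Esperet, U.~Giocanti and C.~Legrand-Duchesne, \emph{The
structure of quasi-transitive graphs avoiding a minor with applications to
the domino problem}, J. Combin. Theory Ser. B \textbf{169} (2024), 561--613.

\bibitem{gp} A.~Georgakopoulos and P.~Papasoglu, \emph{Graph minors and
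metric spaces}, Combinatorica \textbf{45} (2025).

\bibitem{lin} P.~A.~Linnell, \emph{On accessibility of groups}, J. Pure
Appl. Algebra \textbf{30} (1983), 39--46.

\bibitem{lueck} W.~L\"uck, \emph{$L^2$-invariants: theory and applications
to geometry and $K$-theory}, Springer, Berlin, 2002.

\bibitem{mms} J.~M.~Mackay, J.~P.~MacManus and D.~Spriano, \emph{Almost
planar finitely presented groups}, arXiv:2605.03040, 2026.

\bibitem{mac23} J.~P.~MacManus, \emph{Accessibility, planar graphs, and
quasi-isometries}, arXiv:2310.15242, 2023.

\bibitem{mac26} J.~P.~MacManus, \emph{Minor exclusion and planar rigidity},
arXiv:2610.12576, 2026.

\bibitem{mow} A.~Minasyan, D.~Osin and S.~Witzel, \emph{Quasi-isometric
diversity of marked groups}, J. Topol. \textbf{14} (2021), 488--503.

\bibitem{pt} J.~Peterson and A.~Thom, \emph{Group cocycles and the ring of
affiliated operators}, Invent. Math. \textbf{185} (2011), 561--592.

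\bibitem{serre} J-P.~Serre, \emph{Trees}, Springer, Berlin, 1980.

\bibitem{tw} C.~Thomassen and W.~Woess, \emph{Vertex-transitive graphs and
accessibility}, J. Combin. Theory Ser. B \textbf{58} (1993), 248--268.

\bibitem{wilkes} G.~Wilkes, \emph{On accessibility for pro-$p$ groups},
J. Algebra \textbf{525} (2019), 1--18.
\end{thebibliography}
\end{document}
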